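\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\def\qed{\ifhmode\unskip\nobreak\fi\quad\ifmmode\Box\else$\Box$\fi}

\title{Piercing almost all members of intersecting families of multitrack intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $t$-interval consists of one closed interval on each of $t$ given parallel lines. Bar\'at, Gy\'arf\'as and S\'ark\"ozy proved that among $n$ $k$-wise intersecting $t$-intervals all but $\frac{2}{k+1}n$ can be pierced using one point from each line. We show that the best constant in place of $\frac{2}{k+1}$ is exactly $\frac12$ for $k=2$, at most $\exp(-2^{k-3})$ for every $k\ge 3$, and at most $\exp(-k^{k/26})$ for large $k$. A construction shows that its order is $\exp(-\exp(k^{1+o(1)}))$. If instead any two members meet on at least $r\ge 2$ lines, the best constant is exactly $e^{-r/2}$. The upper bounds hold for subtrees of trees as well, that is, for covers of chordally colored complete graphs by monochromatic cliques of distinct colors. We also obtain asymptotic answers to two Ramsey-type problems on these colorings.
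\end{abstract}

\section{Introduction, results}

\subsection{$t$-intervals}

Fix $t$ disjoint parallel lines, called {\em tracks}. A {\em $t$-interval} is a union of $t$ non-empty closed intervals, one on each track, and a {\em transversal} is a choice of one point on each track. A transversal {\em pierces} the $t$-intervals containing one of its points and {\em misses} the others. All families are finite. A family is {\em weakly intersecting} if some transversal pierces all of its members, and {\em $k$-wise intersecting} if any $k$ or fewer members have a common point.

Pairwise intersecting $2$-intervals are weakly intersecting by a theorem of Gy\'arf\'as and Lehel \cite{GYL}. Kaiser and Rabinovich \cite{KR} proved the same for $k$-wise intersecting $t$-intervals when $k\ge\lfloor\log_2(t+1)\rfloor+1$, and asked whether a constant $k\ge 3$ suffices. Extensions of their theorem to more piercing points and to colorful families are due to Zerbib \cite{Z} and to Mart\'{\i}nez-Sandoval and Olvera-Sampieri \cite{MO}.

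Bar\'at, Gy\'arf\'as and S\'ark\"ozy \cite{BGS} introduced a quantitative form of the question. Let $\eps(k)$ be the least number such that, for every $t$, every $k$-wise intersecting family $H$ of $t$-intervals has a transversal missing at most $\eps(k)|H|$ members. The main theorem of \cite{BGS} is
$$\eps(k)\le\frac{2}{k+1}.$$
They also showed that $\eps(2)\ge\frac14$, and left the value of $\eps(2)$ open. Our main result determines $\eps(2)$ and shows that $\eps(k)$ is doubly exponentially small.

\begin{theorem}\label{main}
We have $\eps(2)=\frac12$, and $\eps(k)\le\exp(-2^{k-3})$ for every $k\ge 3$. There is a constant $C$ such that for all sufficiently large $k$,
$$\exp\left(-e^{Ck\log^2k\,\log\log k}\right)\le\eps(k)\le\exp\left(-e^{(k\log k)/26}\right).$$
In particular, $\eps(k)=\exp(-\exp(k^{1+o(1)}))$.
\end{theorem}

Logarithms are natural unless a base is shown. The upper bounds are proved for subtrees of trees (Theorem \ref{lower}). The lower bounds follow from the next two constructions.

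\begin{theorem}\label{half}
For all $t\ge 2$ and $n$ there are $n$ pairwise intersecting $t$-intervals such that no point lies in more than $\lceil\frac{n}{2t-2}\rceil+1$ of them. Thus no transversal pierces more than $\frac{t}{2t-2}n+2t$ of them.
\end{theorem}

\begin{theorem}\label{example}
For large $k$ there is a $k$-wise intersecting family $H$ of $t$-intervals that is not weakly intersecting, where both $t$ and $\log|H|$ are at most $\exp(O(k\log^2k\,\log\log k))$.
\end{theorem}

A family is {\em pairwise $r$-fold intersecting} if any two members meet on at least $r$ tracks. Define $\varphi(r)$ for these families as $\eps(k)$ was defined above. It is shown in \cite{BGS} that $\varphi(r)\le\frac{2}{r+2}$. Here we can give the exact value for every $r$.

\begin{theorem}\label{fold}
We have $\varphi(1)=\frac12$, and $\varphi(r)=e^{-r/2}$ for every $r\ge 2$.
\end{theorem}

\subsection{Strong monochromatic clique covers}

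We use the terminology of \cite{BGS}. A {\em chordal $t$-coloring} of $K_n$ writes $K_n$ as a union of $t$ chordal graphs, the colors; an edge may have several colors. It is a {\em $(t,k)$-coloring} if any $k$ or fewer vertices form a clique in some color. A {\em strong cover} of a vertex set is a cover by monochromatic cliques of distinct colors.

Chordal graphs are the intersection graphs of subtrees of a tree \cite{GAV}, and pairwise intersecting subtrees have a common vertex. Hence a chordal $(t,k)$-coloring is a $k$-wise intersecting family in which the tracks are trees and every member has one subtree on each track. The vertex sets having a strong cover are the weakly intersecting subfamilies. If all the trees are paths, we get back $t$-intervals.

\begin{theorem}\label{lower}
A chordal $t$-coloring of $K_n$ has a strong cover of all but at most
\begin{itemize}
\item[(a)] $\frac{n-1}{2}$ vertices, if it is a $(t,2)$-coloring;
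\item[(b)] $\exp(-2^{k-3})n$ vertices, if it is a $(t,k)$-coloring and $k\ge3$;
\item[(c)] $\exp(-k^{k/26})n$ vertices, if it is a $(t,k)$-coloring and $k$ exceeds an absolute constant;
\item[(d)] $e^{-r/2}n$ vertices, if every edge has at least $r$ colors.
\end{itemize}
\end{theorem}

Part (c) rests on the following theorem. For intervals, \cite{KR} gives its conclusion when $t\le 2^k-2$.

\begin{theorem}\label{helly}
If $k$ is sufficiently large and $t\le k^{k/25}$, then every chordal $(t,k)$-coloring of $K_n$ has a strong cover of all vertices.
\end{theorem}

\section{Proofs}

We write $H$ for the family, $T_1,\dots,T_t$ for the tracks, and $x_i$ for the subtree of $x\in H$ on $T_i$. The {\em top} of a subtree of a rooted tree is its point nearest to the root. If two subtrees meet, then one of them contains the top of the other.

\medskip\noindent
{\bf Proof of Theorem \ref{half}.} The construction is a blow-up of a decomposition of $K_{2t-2}$ into $t$ star forests; such decompositions go back to Akiyama and Kano \cite{AK}. Divide the $n$ members as evenly as possible into classes $A_i^b$, where $i\in[t-1]$ and $b\in\{0,1\}$. A {\em private point} of a member is a one-point interval that no other member uses as a one-point interval.

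On track $j\le t-1$ take disjoint intervals $L_j^0,L_j^1$. The members of $A_j^b$ use the whole of $L_j^b$. A member of $A_i^b$ uses a private point in $L_j^b$ if $i<j$, and a private point in $L_j^{1-b}$ if $i>j$. On track $t$ take $t-1$ disjoint intervals. The members of $A_i^0$ use the whole $i$-th interval, and those of $A_i^1$ use private points in it.

Two members of $A_i^b$ meet on track $i$, and the members of $A_i^0$ meet those of $A_i^1$ on track $t$. For $i<j$, a member of $A_i^b$ meets a member of $A_j^{b'}$ on track $j$ if $b=b'$, and on track $i$ otherwise. The members containing any given point belong to one class, with at most one exception. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{lower} (a), (b), (d).} Root the tracks arbitrarily. The tops of $x_1,\dots,x_t$ form a transversal, which pierces $x$. For any two members, the transversal of one pierces the other. By averaging, one of these $n$ transversals pierces at least $1+\frac{n-1}{2}$ members. This is (a).

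For the other parts we combine the counting of tops with duality, as in Alon's work on $t$-intervals \cite{A}. For a probability distribution $\nu$ on $H$, put $\beta_i(\nu)=\max_{c\in T_i}\nu\{x:c\in x_i\}$.

\begin{lemma}\label{minimax}
If $\sum_i\beta_i(\nu)\ge b$ for every $\nu$, then some transversal misses at most $e^{-b}n$ members.
\end{lemma}

Indeed, by the minimax theorem there are probability distributions $\pi_i$ on the vertices of $T_i$ with $\sum_i\pi_i(x_i)\ge b$ for all $x\in H$. Independent points drawn from them miss $x$ with probability $\prod_i(1-\pi_i(x_i))\le e^{-b}$. This proves the lemma.

Draw $y,z$ independently from $\nu$. Let $N_i\in\{0,1,2\}$ count how many of the two subtrees $y_i,z_i$ contain the top of the other. For any choice of the roots,
\begin{equation}\label{tops}
\E N_i\le2\beta_i(\nu).
\end{equation}
In (d) we may assume $n\ge2$. Then always $\sum_iN_i\ge r$, and Lemma \ref{minimax} applies with $b=r/2$.

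In (b) we may assume that $H$ is not weakly intersecting. Regard the tracks as metric trees with edges of length one. This changes neither that assumption nor the numbers $\beta_i(\nu)$. The next claim is a version for trees of the topological step in \cite{KR}. Independent sampling from balanced distributions is also used in \cite{MO}.

\begin{claim}\label{balanced}
There are a transversal $p$ and a probability distribution $\mu$ on the members missed by $p$ such that $\mu\{x:x_i\subset B\}\le\frac12$ for every $i$ and every component $B$ of $T_i-p_i$.
\end{claim}

For a transversal $p$ let $\mu_p(x)$ be proportional to $\min_id(p_i,x_i)$. These numbers are not all zero. Let $f_i(p)$ be the point $c\in T_i$ minimizing
$$d(c,p_i)^2+\sum_x\mu_p(x)\,d(c,x_i).$$
This function is strictly convex along paths, so $f_i(p)$ is unique and depends continuously on $p$. A product of finite trees is a retract of a cube. By Brouwer's theorem there is a $p$ with $f_i(p)=p_i$ for all $i$. If a component $B$ violated the claim for $\mu=\mu_p$, then moving $c$ slightly from $p_i$ into $B$ would decrease the function. This proves the claim.

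Root $T_i$ at $p_i$, fix $y,z$, and draw $k-2$ members independently from $\mu$. Consider the probability that all $k$ members have a common point on $T_i$. It is zero if $y_i\cap z_i=\emptyset$. If $y_i\cap z_i$ is non-empty and avoids $p_i$, then it lies in one component of $T_i-p_i$, so the probability is at most $2^{2-k}$. If $p_i\in y_i\cap z_i$, then $N_i=2$. In this case the $k-2$ random subtrees must still lie in a common component, which has probability at most $2^{3-k}$. So the probability is always at most $2^{2-k}N_i$.

Since $H$ is $k$-wise intersecting, $\sum_iN_i\ge2^{k-2}$. Now (\ref{tops}) and Lemma \ref{minimax} give (b). \qed

\medskip\noindent
{\bf Proof of Theorem \ref{helly}.} Assuming that $H$ is not weakly intersecting, we generate $k$ random members track by track, and couple them so that on each track two of them are disjoint. The following lemma forces such an event while keeping the members nearly independent.

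\begin{lemma}\label{coupling}
Let $\lambda_1,\dots,\lambda_s$ be probability distributions on finite sets, and let $E_j$ be sets with $\lambda_j(E_j)\ge\delta>0$. If $s\ge1+3/\delta$, then there are random variables $Y_j$ with laws $\lambda_j$ such that always $Y_j\in E_j$ for some $j$, and for all non-negative functions $f_j$,
\begin{equation}\label{hyper}
\E\prod_jf_j(Y_j)\le\prod_j\big(\E f_j(Y_j)^2\big)^{1/2}.
\end{equation}
\end{lemma}

\noindent
{\bf Proof of Lemma \ref{coupling}.} Since $s\delta\ge1$, we can write $\lambda_j=\frac1s\lambda_j(\cdot\mid E_j)+(1-\frac1s)\lambda_j'$ with a probability distribution $\lambda_j'$. Choose $J\in[s]$ uniformly. Then, independently, draw $Y_J$ from $\lambda_J(\cdot\mid E_J)$ and every other $Y_j$ from $\lambda'_j$.

To prove (\ref{hyper}) we may assume $\E f_j(Y_j)=1$. Let $1+u_j$ be the mean of $f_j$ under $\lambda_j(\cdot\mid E_j)$, so $|u_j|\le1/\delta$. Its mean under $\lambda'_j$ is $a_j=1-\frac{u_j}{s-1}\ge\frac23$. The left side of (\ref{hyper}) equals
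$$\Big(1+\sum_j\Big(\frac1{a_j}-1\Big)\Big)\prod_ja_j\le\prod_j\exp\frac{(1-a_j)^2}{a_j}\le\prod_j\exp\frac{\delta^2u_j^2}{6}.$$
The variance of $f_j(Y_j)$ is at least $\delta u_j^2$. Using $\log(1+z)\ge\frac{z}{1+z}$ and $\delta u_j^2\le1/\delta$, we get $\E f_j(Y_j)^2\ge1+\delta u_j^2\ge\exp(\delta^2u_j^2/2)$, and (\ref{hyper}) follows. \qed

\medskip
In the rest of this proof points are vertices. Replacing vertices by paths, we may assume that each $T_i$ is rooted and every vertex has at most two children. For every transversal $p$ fix a member $x(p)$ missed by $p$. Let $B_i=B_i(p)$ be the component of $T_i-p_i$ containing $x(p)_i$. Given $p_i$, it has at most three possible values. Put
$$\alpha=k^{-1/6},\quad\gamma=\alpha^3,\quad b=\lceil\alpha^{-2}\rceil,\quad\eta=14\alpha,\quad\delta=\frac{\gamma}{12b}.$$

Draw the points $p_i$ independently from distributions $\pi_i$, to be chosen below. Independently, mark each track with probability $\gamma$. The {\em report} $Y_i$ is $(p_i,B_i)$ if track $i$ is marked, and is blank otherwise.

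\begin{claim}\label{spread}
The distributions $\pi_i$ and the order of the tracks can be chosen so that, for every $i$ and $c\in T_i$, the random variable
$$u_i(c)=\Pr(c\in B_i\mid Y_1,\dots,Y_{i-1})$$
satisfies $\E\,u_i(c)^b\le7\alpha$.
\end{claim}

\noindent
{\bf Proof of Claim \ref{spread}.} We encode the order by a vector $a\in[0,1]^t$. Fix a continuous function $\psi:\mathbb R\to[0,1]$ that is $0$ on $(-\infty,-1/t]$ and $1$ on $[0,\infty)$. The {\em view} $V_i$ shows each report $Y_j$, $j\ne i$, independently with probability $\psi(a_j-a_i)$. Let $J_i=I(p_i;V_i)$, where $I$ is mutual information.

Given $V_i$, draw $b$ independent copies of $(p_i,B_i)$ from their conditional law, and let $Q_i$ be the intersection of the $b$ components. Let $\pi_i'$ be the unconditional law of the top of $Q_i$, where the top of the empty set is the root. Let $a_i'$ be the point of $[0,1]$ nearest to $a_i+J_i-2\gamma$. The map $(\pi,a)\mapsto(\pi',a')$ is continuous, since each value of $V_i$ contributes to $\pi_i'$ at most its own probability. Take a fixed point, by Brouwer's theorem, and order the tracks so that $a_1\ge\dots\ge a_t$. Then $V_i$ determines $Y_1,\dots,Y_{i-1}$.

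We first show that $J_i\le2\gamma$ for all $i$. Otherwise $a_1=1$, so two consecutive terms of $a_1,\dots,a_t,0$ differ by at least $1/t$. Let $S$ be the non-empty set of tracks before this gap. For $i\in S$ we have $a_i>0$, hence $J_i\ge2\gamma$. Also, $V_i$ shows no report outside $S$, hence $J_i\le I(p_i;Y_{S\setminus\{i\}})$. For a fixed $M\subset S$, the independence of the points gives
$$\sum_{i\in S\setminus M}I(p_i;p_M,B_M)\le I(p_{S\setminus M};p_M,B_M)=I(p_{S\setminus M};B_M\mid p_M)\le|M|\log3.$$
Averaging with $M$ the set of marked tracks in $S$, we get
$$(1-\gamma)\sum_{i\in S}I(p_i;Y_{S\setminus\{i\}})\le\gamma|S|\log3.$$
Thus $2(1-\gamma)\le\log3$, a contradiction for large $k$.

Next we show that $\Pr(c\in Q_i)\le7\alpha$. If $c\in Q_i$, then the top of $Q_i$, whose law is $\pi_i$, lies on the path from $c$ to the root. So we may assume that this path has $\pi_i$-measure at least $\alpha$. Let $R$ be its shortest initial segment with $\pi_i(R)\ge\alpha$. Then
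$$\Pr(c\in Q_i)\le\alpha+\Pr(R\subset Q_i).$$
Put $X=\Pr(p_i\in R\mid V_i)$. Pinsker's inequality gives $\E(X-\pi_i(R))^2\le J_i/2\le\gamma$, so $\Pr(X<\alpha/2)\le4\alpha$. If $R\subset Q_i$, then none of the $b$ copies of $p_i$ lies in $R$. Therefore
$$\Pr(R\subset Q_i)\le\E(1-X)^b\le4\alpha+e^{-b\alpha/2}\le6\alpha.$$
Finally, Jensen's inequality gives $\E\,u_i(c)^b\le\E\Pr(c\in B_i\mid V_i)^b=\Pr(c\in Q_i)$. \qed

\medskip
Let $P_i$ be the smallest subtree (possibly empty) containing all $c$ with $u_i(c)>1-\frac1{4b}$. It is a function of $Y_1,\dots,Y_{i-1}$. Every $c\in P_i$ lies on a path between two such vertices, so $u_i(c)\ge1-\frac1{2b}$ and $u_i(c)^b\ge\frac12$. By Claim \ref{spread}, $\Pr(c\in P_i)\le\eta$ for every $c$.

We partition $T_i$ into at most $1+1/\eta$ {\em pieces}, each meeting $P_i$ with probability at most $3\eta$. Weigh a vertex by the probability that $P_i$ is non-empty and has this vertex as its top. Repeatedly remove a minimal set of weight at least $\eta$ that consists of a vertex and all its remaining descendants. What is left at the end is one more piece. If $P_i$ meets a piece, then either it contains the top of the piece, or its own top is another vertex of the piece. These events have probability at most $\eta$ and $2\eta$, respectively.

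We now generate $k$ copies of the sequence $Y_1,\dots,Y_t$, one track at a time. Given the past of all copies, the next report of each copy will have the correct conditional law given its own past. Call track $i$ {\em bad} if some vertex lies in $P_i$ for at least $k/2$ copies. On a bad track we draw the $k$ reports independently.

Suppose that track $i$ is not bad. If $c\notin P_i$ for a copy, then that copy {\em favors} a component of $T_i-c$: with conditional probability at least $\gamma\cdot\frac13\cdot\frac1{4b}=\delta$, its report is not blank and has $B_i$ inside this component. So for every $c$, some component $C(c)$ is favored by more than $k/6$ copies. Draw an arrow from $c$ to its neighbor in $C(c)$. There are more arrows than edges, so some edge $cc'$ carries two, and then $C(c)\cap C(c')=\emptyset$.

Choose two disjoint groups of $s=\lfloor k/12\rfloor$ copies, favoring $C(c)$ and $C(c')$, respectively. As $1/\delta=O(k^{5/6})$, Lemma \ref{coupling} applies to each group. We draw the two groups and the remaining copies independently of one another. Two copies now report disjoint sets $B_i$.

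On every track the joint conditional law of the $k$ reports satisfies (\ref{hyper}). This inequality tensorizes in the usual way. Let $\mathcal A$ be an event for one sequence of reports, and let $M_i^j$ be its conditional probability given the first $i$ reports of copy $j$. By (\ref{hyper}), $\prod_{j\in J}(M_i^j)^{1/2}$ is a supermartingale in $i$ for every $J\subset[k]$. So $\mathcal A$ holds for all copies in $J$ with probability at most $\Pr(\mathcal A)^{|J|/2}$. Taking for $\mathcal A$ the event that $P_i$ meets a given piece, we get for large $k$
$$\Pr(\mbox{track $i$ is bad})\le(1+1/\eta)\,2^k(3\eta)^{k/4}=k^{-k/24}e^{O(k)}<k^{-k/25}.$$

Hence with positive probability no track is bad. In such an outcome the reports of copy $j$ come from some transversal $p^j$. The members $x(p^1),\dots,x(p^k)$ have no common point on any track, a contradiction. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{lower} (c).} We may assume that $H$ is not weakly intersecting. Take two members and keep only the tracks on which they meet. On these tracks $H$ is $(k-2)$-wise intersecting and not weakly intersecting. By Theorem \ref{helly} there are more than $(k-2)^{(k-2)/25}$ such tracks. For large $k$ this is at least $2k^{k/26}$, and part (d) applies. \qed

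\medskip\noindent
{\bf Proof of Theorem \ref{fold}.} By Theorems \ref{half} and \ref{lower}, it remains to show that $\varphi(r)\ge e^{-r/2}$ for $r\ge2$. Fix $0<\vartheta<1$. In a tournament on $[S]$, let $N(a)$ consist of $a$ and its in-neighbors. Choose a tournament in which, for every $A\subset[S]$, the proportion of vertices $a$ with $A\subset N(a)$ is within $\vartheta$ of $2^{-|A|}$. A large random tournament will do. Indeed, fix $d$ with $2^{-d}\le\vartheta/2$. Chernoff's bound gives the property with error $\vartheta/2$ for all $|A|\le d$, and for larger $A$ both numbers then lie in $[0,\vartheta]$.

Let $t\to\infty$. On each of $t$ tracks take $S$ disjoint intervals, numbered by $[S]$. A random member is defined as follows. It chooses a uniform {\em type} $a\in[S]$. For each $s\in N(a)$ it chooses $r$ tracks, on which it uses the whole interval $s$. These are its {\em long} tracks, and they are chosen uniformly subject to being all distinct. On every other track it uses a private point in interval $a$.

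Fix a transversal. Let $w_s$ be the proportion of tracks on which its point is in interval $s$, and put $u_s=1-(1-w_s)^r$. Then $\sum w_s\le1$ and $\sum u_s\le r$. Up to an error $O(1/t)$, the probability that a random member is not pierced on its long tracks is
$$\frac1S\sum_a\prod_{s\in N(a)}(1-u_s)\ge\prod_s\Big(1-\frac{u_s}2\Big)-\vartheta\prod_s(1+u_s)\ge e^{-r/2}-\vartheta e^r.$$
The first inequality follows by expanding the products. The second uses $r\ge2$, through the power mean inequality:
$$\frac{1+(1-w)^r}{2}\ge\Big(1-w+\frac{w^2}{2}\Big)^{r/2}\ge e^{-rw/2}.$$

Take $n=\lceil\vartheta^{-2}\log(S+1)\rceil t$ independent random members. There are at most $(S+1)^t$ ways for a transversal to meet the numbered intervals. By Hoeffding's inequality, with probability $1-o(1)$ every transversal leaves at least $(e^{-r/2}-\vartheta e^r-\vartheta-o(1))n$ members unpierced on their long tracks. At most $t\le\vartheta n$ of them are pierced in private points.

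For any types $a,a'$ we have $a\in N(a')$ or $a'\in N(a)$. So two members with no common long track meet on at least $r$ tracks. Join two members by an edge if they have a common long track. Conditioned on one member, its degree is binomial with bounded mean. Hence with probability $1-o(1)$ all degrees are at most $\sqrt t$, and the edges split into at most $2\sqrt t$ matchings.

For each matching add $r$ new tracks, on which every member is a point and exactly the matched pairs coincide. The family is now pairwise $r$-fold intersecting. On the new tracks a transversal pierces at most $4r\sqrt t=o(n)$ members. Since $\vartheta$ was arbitrary, the theorem follows. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{example}.} For every transversal $p$ we define a member $x(p)$ missed by $p$. The tracks are indexed by the leaves of a forest. To find a common point of $k$ members we walk down one tree, and in each step one member receives an interval that rarely contains its own forbidden point. A step may spoil the intervals of other members, which must then be treated again. The following game controls this.

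The game is played on a digraph $G$ on $[k]$. Each vertex is {\em settled} or {\em waiting}, and a waiting vertex $j$ carries a set $K_j\subset[k]$ containing $j$. At the start all vertices are waiting and $K_j=\{j\}$. In a move we settle a waiting vertex $j$. The opponent may then {\em reopen} any other settled vertices $i$ that have an arc to every vertex of $K_j$. They become waiting, with $K_i=K_j\cup\{i\}$. Put $R=\lceil2\log_2k\cdot\log_2\log_2k\rceil$ and $g=2R$.

\begin{lemma}\label{game}
If $k$ is large and $G$ has no directed cycle of length at most $g$, then we can make all vertices settled within $2k$ moves.
\end{lemma}

\noindent
{\bf Proof of Lemma \ref{game}.} We grow balls in the manner of Seymour \cite{S}. Let $\vartheta=1/\log_2k$, so $k^{1+\vartheta}=2k$. We show by induction on $n$ that, from any position, all vertices of an $n$-set $V$ can be made settled by at most $n^{1+\vartheta}$ moves in $V$. This is clear for $n=1$.

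Let $n\ge2$, and measure distances in $G[V]$. No two vertices are within distance $R$ of each other in both directions. So there is a vertex $x$ such that the sets $P_s=\{y\in V:d(y,x)\le s\}$ satisfy $|P_R|\le\lfloor\frac{n+1}2\rfloor\le\frac23n$. For some $s<R$ we have
$$|P_{s+1}|^{1+\vartheta}\le n^\vartheta|P_s|.$$
Otherwise $\log(n/|P_s|)$ would drop by a factor of at least $1+\vartheta$ in each step, giving $\log\frac32\le(1+\vartheta)^{-R}\log k\le\log k/(\log_2k)^2$, which is false.

First settle $V\setminus P_s$ by induction, and then settle $P_{s+1}$ by induction. Throughout the second phase, every waiting vertex of $V$ lies in $P_{s+1}$ and carries a set meeting $P_s$. This holds when the phase starts. It is preserved, because a reopened vertex has an arc into $P_s$ and inherits such a set. So at the end all of $V$ is settled, after at most $n^\vartheta(n-|P_s|)+n^\vartheta|P_s|=n^{1+\vartheta}$ moves. \qed

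\medskip\noindent
{\em Tracks and names.} Put
$$q=k^3,\quad\eta=1/q,\quad m=(2q)^{2k},\quad\alpha=k^{-24},\quad L=k^{65},$$
$$N=L^{2k+1},\quad\ell=2k^2N,\quad U=\ell^{g+1},\quad\Lambda=(g+1)U,$$
and take a prime $Q$ with $\ell^2\Lambda<Q\le2\ell^2\Lambda$. Then $\log Q=O(k\log^2k\,\log\log k)$. For each $\tau\in\F_Q$ take a complete $L$-ary tree of depth $2k$. There is one track for each leaf, so $t=QL^{2k}$. All intervals will have endpoints in $[m]$. It is therefore enough to consider transversals $p\in[m]^t$, and we regard intervals as sets of integers.

A {\em name} is a pair $\sigma=(K,I)$, where the {\em key} $K$ is a subset of $\F_Q$ of size at most $k$ and $I\subset[m]$ is an interval. There are at most $e^{k^4}$ names. Choose sets $S_\sigma\subset[L]$ with
\begin{equation}\label{design}
|S_\sigma|=\alpha L,\qquad|S_\sigma\cap S_{\sigma'}|\le(1+\eta^2/2)\alpha^2L\quad\mbox{for }\sigma\ne\sigma'.
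\end{equation}
Random sets work, since by Chernoff's bound a pair fails with probability at most $\exp(-\eta^4\alpha^2L/12)=\exp(-k^5/12)$. At every inner node we regard $S_\sigma$ as a set of children.

\medskip\noindent
{\em Exposed names.} Fix $p\in[m]^t$. For a node $v$, let $\rho_v$ be the distribution of the value of $p$ at a uniform random leaf below $v$. For $a=1,\dots,q-1$, delete from $[m]$ the least $c$ with $\rho_v([1,c])\ge a/q$. What remains consists of at most $q$ intervals, each of $\rho_v$-measure at most $\eta$. These are the {\em cells} of $v$. A name $\sigma$ is {\em exposed} at an inner node $v$ if
$$\frac1{|S_\sigma|}\sum_{w\in S_\sigma}\rho_w(I)>\rho_v(I)+\eta$$
for some cell $I$ of $v$ or of an ancestor of $v$.

Suppose that one interval $I$ exposes $z$ names at $v$. Add up the functions $\alpha^{-1}1_{S_\sigma}-1$ of these names, and take the inner product with $w\mapsto\rho_w(I)$ under the uniform measure on $[L]$. The Cauchy--Schwarz inequality and (\ref{design}) give $z^2\eta^2\le z/\alpha+z^2\eta^2/2$, so $z\le2k^6/\alpha$. There are at most $2kq$ choices of $I$. Hence at most $4k^{10}/\alpha$ names are exposed at $v$.

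Let $Z_\tau(p)\subset\F_Q$ be the union of the keys of all names exposed anywhere in tree $\tau$. Then $|Z_\tau(p)|\le N$.

\medskip\noindent
{\em Labels.} The next step produces a digraph of large girth in which every small set is dominated. The existence of such digraphs was proved in \cite{AHL}. To control the size, we iterate the idea of the bounded labeling scheme of \cite{AAD} and use a Reed--Solomon code.

A {\em label} is a sequence $\lambda=(X_0,\dots,X_g)$ of subsets of $[U]$ with $|X_s|\le\ell^s$. Using its characteristic vector as the coefficient sequence, we regard $\lambda$ as a polynomial over $\F_Q$ of degree less than $\Lambda$. Let $A(p)$ be the set of labels $\lambda$ such that $\lambda(\tau)\in Z_\tau(p)$ for at least $Q/k^2$ values of $\tau$.

We have $|A(p)|<\ell$. Indeed, two labels agree in fewer than $\Lambda$ places. So $\ell$ labels of $A(p)$ would give at least $\ell Q/k^2-\ell^2\Lambda>NQ$ distinct pairs $(\tau,y)$ with $y\in Z_\tau(p)$, which is impossible.

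Define the label $\lambda_p$ by
$$X_s(\lambda_p)=\bigcup_{\lambda\in A(p)}X_{s-1}(\lambda)\qquad(1\le s\le g),$$
and let $X_0(\lambda_p)$ consist of one element of $[U]$ lying in none of these $g$ sets.

\medskip\noindent
{\em The member $x(p)$.} We work down each tree $\tau$. A child $w$ of $v$ {\em records} the names $\sigma$ that are exposed at $v$ and satisfy $w\in S_\sigma$, provided there are at most $k^{15}$ of them. Otherwise it records nothing. A {\em candidate} at $v$ is a name of the form
$$(K\cup\{\lambda_p(\tau)\},I),$$
where $I$ is a cell of $v$, and $K$ is empty or is the key of a name recorded by $v$ or by an ancestor of $v$. There are at most $(2k^{16}+1)q\le3k^{19}$ candidates at $v$.

Every node {\em holds} an interval. The root holds $[m]$. If a child $w$ of $v$ lies in $S_\sigma$ for exactly one candidate $\sigma=(K,I)$ at $v$, then $w$ holds $I$. Otherwise it holds the same interval as $v$. On the track of a leaf, $x(p)$ uses the interval held by the leaf if this avoids the point of $p$, and otherwise any one point of $[m]$ different from the point of $p$.

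Let $H=\{x(p):p\in[m]^t\}$. This family is not weakly intersecting, and $\log|H|\le t\log m$. It remains to find a common point of any $k$ members $x(p^1),\dots,x(p^k)$. We call these members $1,\dots,k$.

\medskip\noindent
{\em Choosing the tree.} For each pair $i,j$ (possibly equal) with $\lambda_{p^j}\notin A(p^i)$, fewer than $Q/k^2$ values of $\tau$ satisfy $\lambda_{p^j}(\tau)\in Z_\tau(p^i)$. Fix a $\tau$ for which this happens for none of these pairs, and put $h_j=\lambda_{p^j}(\tau)$. Let $G$ have an arc from $i$ to $j$ if $h_j\in Z_\tau(p^i)$. Such an arc implies $\lambda_{p^j}\in A(p^i)$. A directed cycle of length $s\le g$ through $i$ would thus give $X_0(\lambda_{p^i})\subset X_s(\lambda_{p^i})$, which is false. So $G$ has no loops, and Lemma \ref{game} applies.

\medskip\noindent
{\em Choosing the leaf.} We walk down tree $\tau$, making one move of the strategy of Lemma \ref{game} in each step. Write $\rho^i_v$ for the distribution and $I^i_v$ for the held interval of member $i$ at $v$. At a node $v$ of depth $d$ we maintain the following.
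\begin{itemize}
\item[(1)] For every waiting $j$ and each of its cells $I$ at $v$, the name $(\{h_i:i\in K_j\},I)$ is a candidate of $j$ at $v$.
\item[(2)] Some interval $W$ with $|W|\ge(2q)^{2k-d}$ lies in $I_v^i$ for all settled $i$.
\item[(3)] $\Phi=\sum_{i\ {\rm settled}}\rho^i_v(I^i_v)\le3kd\eta$. For settled $i$, the interval $I_v^i$ is a cell of $i$ at an ancestor of $v$.
\end{itemize}
These hold at the root, and (3) implies $\Phi\le6/k<1$ throughout.

Suppose that the strategy settles $j$. Choose a cell $I$ of $j$ at $v$ with $|W\cap I|\ge(|W|-q)/q\ge|W|/(2q)$, and let $\sigma=(\{h_i:i\in K_j\},I)$. Call a child $w\in S_\sigma$ {\em good} if both of the following hold for every member: $w$ lies in $S_{\sigma'}$ for no candidate $\sigma'\ne\sigma$ at $v$, and $w$ lies in $S_{\sigma'}$ for at most $k^{15}$ names $\sigma'$ exposed at $v$.

By (\ref{design}), every other set $S_{\sigma'}$ covers at most a $2\alpha$ fraction of $S_\sigma$. In particular, for each member, a random $w\in S_\sigma$ lies on average in the sets of at most $1+8k^{10}$ exposed names. By Markov's inequality, the fraction of $S_\sigma$ that is not good is at most
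$$k\cdot3k^{19}\cdot2\alpha+k\cdot\frac{9k^{10}}{k^{15}}=15k^{-4}\le\eta.$$

We will move to a good child $w$. Let the opponent reopen the settled members $i$ for which $\sigma$ is exposed at $v$. This is legal by the definition of $G$. For these members $w$ records $\sigma$, so (1) is preserved.

Consider a member $i$ that has $\sigma$ as a candidate, for example $i=j$. The key of $\sigma$ contains $h_i$ and $G$ has no loops, so $\sigma$ is not exposed for $i$. This member holds $I$ at $w$, and the average of $\rho^i_{w'}(I)$ over $w'\in S_\sigma$ is at most $2\eta$. Every other member that stays settled keeps its interval, and the average measure of that interval over $S_\sigma$ is at most $\rho^i_v(I^i_v)+\eta$. Thus (2) holds with $W\cap I$, and at some good child the new value of $\Phi$ is at most
$$\frac{\Phi+2k\eta}{1-\eta}\le\Phi+3k\eta.$$
We move to this child.

If all members are settled before depth $2k$, we continue through children that lie in the set of no candidate of any member. This excludes at most a $3k^{20}\alpha\le\eta$ fraction of the children. The held intervals do not change, and averaging over all children preserves (3).

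We reach a leaf with all members settled and $\Phi<1$. At a leaf each $\rho^i_v$ is concentrated on the point of $p^i$, so $\Phi=0$. Hence every member uses its held interval on this track, and by (2) these intervals have a common point. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} The upper bounds are contained in Theorem \ref{lower}. Letting first $n$ and then $t$ tend to infinity in Theorem \ref{half} gives $\eps(2)\ge\frac12$. The family of Theorem \ref{example} gives $\eps(k)\ge1/|H|$. \qed

\section{Conclusion}

The value $\eps(2)=\frac12$ answers problem (i) in the concluding section of \cite{BGS}, in the form that is uniform in $t$. We list what remains open, and two further consequences of Theorem \ref{half}.

\subsection{Strong covers}

\begin{itemize}
\item (i) We have not determined $\eps(k)$ for any $k\ge3$. For example, since $\eps$ is non-increasing, Theorem \ref{main} gives $0<\eps(3)\le1/e$.

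\item (ii) The two bounds on $\log\log(1/\eps(k))$ in Theorem \ref{main} differ by a factor of order $\log k\,\log\log k$. We do not know whether the true order is $k\log k$.

\item (iii) For fixed $t$, the fraction of pairwise intersecting $t$-intervals that can always be pierced by a transversal is between $\frac12$ and $\frac t{2t-2}$. The upper value is correct for $t=2$ by \cite{GYL}. Is it correct for every $t$?
\end{itemize}

\subsection{Ramsey type problems}

\begin{itemize}
\item (iv) Pairwise intersecting $3$-intervals can be pierced by four points \cite{GYL}. So a $(3,2)$-coloring of $K_n$ by interval graphs has a monochromatic clique on at least $n/4$ vertices. By Theorem \ref{half} the correct value is $n/4+O(1)$. The upper bound in problem (v) of \cite{BGS} was $3n/10+O(1)$.

\item (v) Every chordal $(t,2)$-coloring of $K_n$ has a monochromatic clique on more than $\frac n{2t}$ vertices, by Theorem \ref{lower} (a) or by the slightly stronger bound quoted in problem (vi) of \cite{BGS}. Theorem \ref{half} lowers the upper bound given there from $\frac nt+O(1)$ to $\frac n{2t-2}+O(1)$. Thus the best proportion is asymptotic to $\frac1{2t}$ as $t$ grows.
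\end{itemize}

\end{document}
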